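# Smooth structures on a closed 4-manifold that cannot be glued from finitely many pieces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tange showed that some infinite exotic families are not generated by twisting one cork. Yasui extended this to twists along submanifolds $W$ with $b_1(\partial W)$ below a bound that depends on the ambient manifold. He asked whether every compact 4-manifold contains *some* submanifold whose twists give all its smooth structures. We answer this negatively. We construct closed symplectic 4-manifolds whose smooth structures cannot all be obtained from any finite collection of compact pieces, whatever the topology of the pieces and whatever the gluing maps.

## 1. Introduction

Manifolds are smooth, and homology has integer coefficients unless stated otherwise.

### Known results

Two homeomorphic simply connected closed 4-manifolds differ by a cork twist [CFHS, Ma]. Melvin and Schwartz [MS] showed that one cork suffices for any finite list of such manifolds, and Gompf [G2] found corks that generate infinite families. The known obstructions for infinite families are as follows.

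* **Tange** [Tan] proved that a family of closed 4-manifolds with $b^+>1$ generated by one embedded cork has only finitely many mod 2 Ozsváth–Szabó polynomials. Hence some exotic families are not generated by any cork.
* **Yasui** [Y, Theorem 1.3] proved the strongest result of this kind that I know. For each $n$ there is a simply connected closed $X$, depending on $n$, whose smooth structures are not all obtained by twisting any one submanifold $W$ with $b_1(\partial W)<n$.

The restrictions on $W$ matter in these arguments. For instance, knot surgeries on torus knots give families that no cork generates, but which are generated by twisting a single non-contractible plug [Tan]. Yasui therefore asked the following.

> **Problem** [Y, Problem 1.2]. Does a given compact oriented smooth 4-manifold $X$ admit a compact, not necessarily connected, codimension zero submanifold $W$ such that all smooth structures on $X$ are generated from $X$ by twisting $W$?

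### The new result

Let $Z$ be a compact 4-manifold, possibly disconnected. Say that a closed connected oriented 4-manifold is **glued from $Z$** if it is diffeomorphic to a manifold obtained by taking some of the components of $Z$ and identifying their boundary components in pairs by arbitrary diffeomorphisms.

**Theorem 1.** *For every $n\ge1$ there is a closed connected symplectic 4-manifold $X$ of Euler characteristic $12n+8$, and a sequence $X_1,X_2,\dots$ of smooth manifolds orientation-preservingly homeomorphic to $X$, with the following property. For every compact 4-manifold $Z$, only finitely many of the $X_i$ are glued from $Z$.*

Every twist of a closed manifold $X'$ along $W\subset X'$ is glued from $Z=W\sqcup(X'\setminus\operatorname{int}W)$. This gives the following.

**Corollary.** *No infinite subfamily of $\{X_i\}$ is generated by twisting a fixed compact codimension zero submanifold $W$ of any closed 4-manifold. There is no condition on $W$, on $\partial W$, or on the gluing maps. In particular, Yasui's problem has a negative answer for $X$.*

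This removes both Tange's contractibility hypothesis and Yasui's Betti number bound.

There are two limitations. First, $X$ is not simply connected. The proof uses finite covers and does not settle Yasui's problem for simply connected manifolds. Second, as in the two theorems quoted above, the embedding of $W$ is fixed. Varying the embedding is a different question; see [Y, §1.3] and [La].

### Outline

We keep Tange's idea that Floer homology over a finite ring leaves only finitely many possibilities, and make it quantitative.

Every gluing map can be concentrated in a bounded number of simple pieces (§2). We take a map $X\to T^2$ and compare the twisted Seiberg–Witten invariants of many finite covers. The pieces whose fibre is highly divisible in $\pi_1T^2$ contribute very few possibilities. The other pieces contribute the same relative invariant to all the covers being compared. So some tuples of invariants never occur (§§3–4). We then realize these tuples in a single homeomorphism type (§§5–6).

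## 2. A normal form for gluings

A **piece** of a closed oriented 3-manifold $Y$ is a compact connected codimension zero submanifold $S$ with nonempty boundary, of one of three kinds:

* **(F)** $\pi_1S$ is free;
* **(N)** $S$ is a circle bundle over a non-orientable surface;
* **(P)** $S$ is the product of an orientable surface with $S^1$.

A diffeomorphism of $Y$ is **$S$-admissible** if it is supported in the interior of $S$ and, in case (P), commutes with the circle action on $S$. These diffeomorphisms form a group.

**Lemma 2.** *For every closed oriented 3-manifold $Y$ there are pieces $S_1,\dots,S_r$, which may overlap or repeat, and a finite set $\Phi$ of diffeomorphisms, such that every diffeomorphism of $Y$ is isotopic to $f_1\cdots f_r\phi$, where $f_j$ is $S_j$-admissible and $\phi\in\Phi$.*

*Proof.* We may pass to a finite index subgroup of the mapping class group. So assume that $Y$ is connected and that diffeomorphisms preserve orientation.

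*Irreducible case.* Here we also arrange that all the pieces miss a common ball. If $Y$ is not Haken, its mapping class group is finite; see [HM] for this consequence of geometrization. If $Y$ is Haken, the Dehn twists along incompressible tori generate a subgroup of finite index [J, Corollary 27.6].

Suppose $Y$ is Haken and not flat. Every incompressible torus is isotopic to a JSJ torus or to a vertical torus in a Seifert component, because a Seifert manifold with a horizontal torus is closed and flat. As pieces, take collars of the JSJ tori, together with the Seifert components with neighbourhoods of the exceptional fibres and of one regular fibre removed. These can be taken disjoint. Each of the Dehn twists is isotopic to an admissible map for one of them, and maps with disjoint supports commute. This proves the claim in this case.

Suppose $Y$ is flat. Then its mapping class group embeds in $\operatorname{Out}(\pi_1Y)$ [W]. Up to finite kernel and finite index, the latter is the centralizer of the holonomy group in $GL_3(\mathbb Z)$. It is therefore finite unless the holonomy has order 1 or 2.

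* For order 2, $Y$ is Seifert fibred over $S^2(2,2,2,2)$. Two vertical Dehn twists act on the $(-1)$-eigenlattice by $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$, up to sign. They generate a finite index subgroup, so the preceding choice of piece works.
* For $Y=T^3$, every element of $SL_3(\mathbb Z)$ is a product of a bounded number of elementary matrices [CK]. Use a sufficiently long repeating list of collars of the three coordinate tori.

*General case.* Let $Y_i$ be the irreducible summands of $Y$, and let $Y_i^\circ\subset Y$ be $Y_i$ minus a ball that misses its pieces. By [Mc], the mapping class group is generated by

1. maps supported in the $Y_i^\circ$;
2. interchanges of diffeomorphic irreducible summands;
3. slides, spins and interchanges of $S^1\times S^2$ summands, slides of irreducible summands, and twists along the decomposing spheres.

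Maps of types 1 and 2 normalize the subgroup $K$ generated by type 3, since they conjugate a slide to the slide along the image path. Hence every mapping class has the form $k(\prod_i g_i)\iota$, where $k\in K$, $g_i$ is supported in $Y_i^\circ$, and $\iota$ belongs to a finite set.

Choose a Heegaard splitting $Y_i=H_i\cup H_i'$ with the removed ball inside $H_i$. Put $S=Y\setminus\bigcup\operatorname{int}H_i'$. If there is no irreducible summand, let $S$ be $Y$ minus a ball. Then $\pi_1S$ is free. Up to sphere twists, a slide depends only on the homotopy class of its path, and $\pi_1H_i\to\pi_1Y_i$ is onto. So every element of $K$ has an $S$-admissible representative.

Extend $g_i$ to $Y_i$ and apply the irreducible case, choosing the maps in $\Phi$ to be the identity on the ball. Then $g_i$ is a ball-pushing map composed with a product of the required form. The ball can be pushed along a framed loop in $H_i$, so the pushing map is $S$-admissible. Maps supported in different $Y_i^\circ$ commute. Thus the list consisting of $S$, followed by the lists for the $Y_i$, has the required property. ∎

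**Lemma 3.** *Given $Z$, there are an integer $r$ and a finite list of compact connected oriented 4-manifolds $U$ such that every manifold glued from $Z$ has a decomposition*
$$X=U\cup N_1\cup\dots\cup N_{r'},\qquad r'\le r.\tag{1}$$
*The $N_j$ are disjoint, and $N_j\cong S_j\times I$ for a piece $S_j$ specified by the list. In case (P), the corresponding component of $\partial U$ has a specified product structure $\Sigma_j\times S^1$, and its circle action extends to make $N_j$ a principal circle bundle over a handlebody.*

*Proof.* There are finitely many ways to select components of $Z$ and pair their boundary components. For a fixed pairing, two gluings differ by a diffeomorphism of a fixed closed 3-manifold $Y$. Write it as $f_1\cdots f_r\phi$, and absorb $\phi$ into a finite list of reference gluings. Perform the $f_j$ at different levels of a collar of $Y$.

The twist by $f_j$ takes place inside a thin copy of $S_j\times I$, and these copies are disjoint. Call the twisted copy $N_j$, and call the common complement $U$. Each $\partial N_j$ is the double of $S_j$, which is connected, so $U$ is connected. The last assertion follows from admissibility. ∎

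Each component of the preimage of $N_j$ in a finite cover is again the product of $I$ with a 3-manifold with nonempty boundary. It therefore has connected boundary and zero intersection form. In particular, the preimage of $U$ in a connected finite cover is connected.

Let $\Sigma_2$ denote the closed surface of genus two. We will use the following condition on $X$.

> **(∗)** The span in $H^2(X;\mathbb R)$ of the classes pulled back by maps $X\to\Sigma_2$ contains a positive definite plane.

**If $X$ satisfies (∗), then $b^+(U)\ge2$ in (1), and the same holds for the preimage of $U$ in any finite cover.** To see this, note that every homomorphism $\pi_1S_j\to\pi_1\Sigma_2$ factors through a free group. This is clear in case (F), and also when the fibre is killed. Otherwise the image normalizes a nontrivial cyclic subgroup, so it is cyclic. The classes in (∗) therefore vanish on every $N_j$. They lift to $H^2(U,\partial U;\mathbb R)$ with the same cup products.

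## 3. A counting lemma

For a closed connected oriented $X$ with $b^+\ge2$, put
$$SW(X)=\sum_{\mathfrak s}SW_X(\mathfrak s)\,[\,PD\,c_1(\mathfrak s)\,]\in\mathbb Z[H_2(X)].$$
The sum is over the spin$^c$ structures with zero-dimensional moduli space, and it is defined up to an overall sign.

Let $R$ be a finite commutative algebra over a finite field $\mathbb F$, and let $A\subset R^\times$ be a subgroup containing $\mathbb F^\times$. For a homomorphism $B:H_2(X)\to A$, let $SW(X,B)\in R$ be the image of $SW(X)$.

### The gluing theorem

We recall what we need from monopole Floer homology with local coefficients [KM, §§22–27].

Let $Y$ be closed, connected and oriented, with a fixed metric and admissible perturbation. We may assume that only a finite set $\mathcal T(Y)$ of spin$^c$ structures have critical points. A non-torsion structure has finitely many critical points, and a torsion structure has finitely many in each degree. We discard spin$^c$ structures on 4-manifolds whose restriction to $Y$ is not in $\mathcal T(Y)$, since they contribute nothing.

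Fix a base configuration for each $\mathfrak t\in\mathcal T(Y)$. For a 4-manifold $N$ bounded by such 3-manifolds, let $\operatorname{Rel}(N)$ be the set of homotopy classes of configurations on $N$ that restrict to base configurations. These are the relative spin$^c$ structures. Those with given boundary restrictions form a torsor over $H^2(N,\partial N)=H_2(N)$, or the empty set. Gluing, written $z\#z'$, is equivariant. Two pairs give the same result when glued along $Y$ exactly when they differ by $(\gamma,-\gamma)$ with $\gamma\in H_2(Y)$.

A homomorphism $\beta:H_2(Y)=H^1(Y)\to A$ defines a local system $\Gamma_\beta$ of free rank one $R$-modules on the configuration space of $Y$. A **$\beta$-weight** is a function $w:\operatorname{Rel}(N)\to A$ with $w(z+\gamma)=\beta(\gamma)w(z)$ for all $\gamma\in H_2(Y)$.

If $\partial N=Y$, a $\beta$-weight defines a morphism of local systems over the punctured cobordism $N:S^3\to Y$. Applying the cobordism map to the generator for $S^3$ gives a cycle
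$$\psi(N,w)\in\hat C(Y;\Gamma_\beta).$$
Its coefficients are finite weighted counts of solutions.

Now let $C$ be connected, with $\partial C=-Y$ and $b^+(C)\ge2$, and let $w'$ be a $\beta$-weight on $C$. The product $ww'$ descends to spin$^c$ structures on $N\cup C$, and
$$\sum_{\mathfrak s}SW_{N\cup C}(\mathfrak s)\,(ww')(\mathfrak s)=\pm\big\langle\overrightarrow{HM}(C,w')[\psi(N,w)],\check1\big\rangle .\tag{2}$$
This is the composition law for $\overrightarrow{HM}\circ\widehat{HM}$ with local coefficients, combined with the formula for the invariant of a closed manifold [KM, §§23.3, 26.1, 27.3–27.4]. We use it only for connected $Y$, and only to know that the left side depends on $(N,w)$ through $\psi(N,w)$, up to sign.

### Types

A **$\chi$-filling** of $Y$ is a compact connected oriented 4-manifold with boundary identified with $Y$, with Euler characteristic $\chi$, and with zero intersection form.

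**Lemma 4.** *One can assign a "type" to each pair $(N,B_N)$, where $N$ is a $\chi$-filling of $Y$ and $B_N:H_2(N)\to A$ is a homomorphism, so that the following hold. The constants do not depend on $\mathbb F$, $R$ or $A$.*

1. *There are at most $|R|^{n(Y,\chi)}$ types. At most $|\mathbb F|^{n(Y,\chi)}$ of them arise from pairs in which $B_N$ takes values in $\mathbb F^\times$.*
2. *Let $U$ be compact, connected and oriented, with $b^+(U)\ge2$ and boundary components $-Y_1,\dots,-Y_r$. Fix a type for each $Y_j$. Consider all $X=U\cup N_1\cup\dots\cup N_r$ and $B:H_2(X)\to A$ for which the pairs $(N_j,B|_{N_j})$ have these types. Then the values $SW(X,B)$ lie in an $A$-invariant set with at most $|A|^{c(U)}$ elements.*

*Proof.* Choose $w_N:\operatorname{Rel}(N)\to A$ with
$$w_N(z+\alpha)=w_N(z)B_N(\alpha)^2,$$
normalized to equal $1$ at one point of each nonempty torsor. Put $\beta=B_N^2|_{H_2(Y)}$. Define the type to be $(\beta,\psi(N,w_N))$. All auxiliary choices are made once for each isomorphism class of pairs.

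(1) Suppose a spin$^c$ structure on $N$ has torsion restriction to $Y$. Since the intersection form vanishes, $c_1^2=0$ and $\sigma(N)=0$. By the degree formula [KM, §28.3], its contribution to $\psi$ lies in a degree determined by $Y$ and $\chi$. Hence $\psi$ lies in the span of a finite set of critical points that depends only on $Y$ and $\chi$.

Trivialize $\Gamma_\beta$ at these points by fixed paths to the base configurations. A type is then specified by the coefficients of $\psi$ and the values of $\beta$ on a basis. This is a bounded number of elements of $R$. They all lie in $\mathbb F$ if $B_N$ takes values in $\mathbb F^\times$.

(2) Since $c_1(\mathfrak s+\alpha)=c_1(\mathfrak s)+2\,PD\,\alpha$, we can write
$$B\big(PD\,c_1(z\#z_1\#\cdots\#z_r)\big)=w_U(z)\prod_j w_{N_j}(z_j),$$
where $w_U(z+\alpha)=w_U(z)B(\alpha)^2$ for $\alpha\in H_2(U)$. On the torsors where this does not determine $w_U$, choose any $A$-valued function with the same transformation rule.

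The function $w_U$ is determined by $B^2|_{H_2(U)}$ and by one value on each of finitely many torsors. So there are at most $|A|^{c}$ possibilities for it, with $c$ depending only on $U$.

Suppose two pairs $(X,B)$ have the same types and the same $w_U$. Replace the weighted fillings of the first by those of the second, one at a time. The characters $\beta_j$ agree, so the product of the weights descends at every stage. At every stage the complement of the filling being replaced contains $U$, so it has $b^+\ge2$. By (2), the weighted sum changes at most by a sign.

So $w_U$ and the types determine $SW(X,B)$ up to sign. Since $-1\in A$, taking all $A$-multiples gives the claim with $c(U)=c+1$. ∎

## 4. Tuples of invariants that cannot occur

The next lemma says that the covers which unwind the fibre of a circle bundle agree outside a part of bounded complexity.

**Lemma 5.** *Fix a closed connected oriented surface $\Sigma$ and an integer $d\ge2$. Let $\Sigma'$ have genus $g(\Sigma)+2$. There is a finite list of compact connected 4-manifolds $E$, each bounded by $\Sigma'\times S^1$ and a specified $d$-fold cover of $\Sigma\times S^1$, with the following property.*

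*Let $N$ be a principal circle bundle over a handlebody $M$, with fibre $h$ and with $\partial N=\Sigma\times S^1$ as a principal bundle. Let $\varphi,\delta\in H^1(N;\mathbb Z/d)$ satisfy $\varphi(h)=1$ and $\delta(h)=0$. For $0\le j<d$, let $N^{(j)}$ be the cover defined by $\varphi+j\delta$. Then there is a $0$-filling $N^\circ$ of $\Sigma'\times S^1$, independent of $j$, such that:*

* *each $N^{(j)}$ equals $E\cup N^\circ$ for some $E$ in the list, compatibly with the covering of $\Sigma\times S^1$;*
* *the composite $H_2(N^\circ)\to H_2(N^{(j)})\to H_2(N)$ is independent of $j$.*

*Proof.* Each $N^{(j)}$ is a principal circle bundle over $M$, whose quotient by the $d$-th roots of unity is $N$.

Let $\sigma$ be the given section over $\Sigma$. Fix a finite set of maps $\Sigma\to S^1$ that represent all classes in $H^1(\Sigma;\mathbb Z/d)$. From it choose $\epsilon,\epsilon'$ representing $-\sigma^*\varphi$ and $-\sigma^*\delta$. The section $\sigma_j=\sigma\,\epsilon\,(\epsilon')^j$ pulls $\varphi+j\delta$ back to zero. So it lifts to a section $\tilde\sigma_j$ of $N^{(j)}$ over $\Sigma$. The sections $\sigma_j$ belong to a finite set that is independent of $N$.

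Let $e_j\in H^2(M,\partial M)=H_1(M)$ be the Euler class of $N^{(j)}$ relative to $\tilde\sigma_j$. Then $de_j$ is the Euler class of $N$ relative to $\sigma_j$, which is an affine function of $j$. Since $H_1(M)$ is torsion free,
$$e_j=e_0+j(e_1-e_0).$$

Represent $e_0$ and $e_1-e_0$ by disjoint knots $\gamma_0,\gamma_1$, and join them to $\Sigma$ by disjoint arcs. A regular neighbourhood of $\Sigma$, the arcs and the knots is a copy of the fixed manifold
$$K=(\Sigma\times I)\,\natural\,(S^1\times D^2)\,\natural\,(S^1\times D^2),\qquad \partial K=\Sigma\sqcup\Sigma'.$$
Let $M^\circ$ be the closure of its complement, and put $N^\circ=M^\circ\times S^1$. Let $E_j\to K$ be the circle bundle, trivialized over $\partial K$, with relative Euler class $[\gamma_0]+j[\gamma_1]$.

Circle bundles trivialized over the boundary are classified by their relative Euler classes. Hence $N^{(j)}\cong E_j\cup N^\circ$ as bundles over $M$, relative to the boundary. The $E_j$, together with the coverings determined by the possible $\sigma_j$, form the finite list.

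The manifold $M^\circ$ embeds in $S^3$ and has connected boundary, so $H_2(M^\circ)=0$. Thus $H_2(N^\circ)$ is generated by the tori over loops in $M^\circ$, and its intersection form is zero. The torus over a loop maps to $d$ times the torus in $N$ over the same loop, for every $j$. ∎

Now fix $Z$, take $r$ from Lemma 3, and fix an odd prime $p>r$.

An **$\mathbb F$-marking** of a closed 4-manifold $X$ consists of a $\pi_1$-surjective map $u:X\to\mathbb R^2/\mathbb Z^2$ and a homomorphism $\lambda:H_2(X)\to\mathbb F^\times$. A finite index subgroup $L\subset\mathbb Z^2$ determines a connected cover $\pi:X_L\to X$ and a map $X_L\to\mathbb R^2/L$. Let $\deg:H_2(X_L)\to\mathbb Z$ be the map it induces on second homology.

For $q=p^l$, put
$$R_q=\mathbb F[\tau]/(\tau^q-1),\qquad A_q=\mathbb F^\times\langle\tau\rangle,$$
and define
$$B_L(\alpha)=\lambda(\pi_*\alpha)\,\tau^{\deg\alpha},\qquad I_q(X,L)=SW(X_L,B_L)\in R_q.$$
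We use the lattices
$$L(s,k,t)=p^s\,\{(i,j)\in\mathbb Z^2: j\equiv ti \bmod p^k\},\qquad 0\le t<p^k .$$

Given a decomposition (1) of a marked manifold, define $v_j\in\mathbb Z^2$ as follows. In case (P), it is the image under $u_*$ of the fibre of $N_j$. In the other cases it is $0$. Let $\nu_j\in\{0,1,\dots,\infty\}$ be the $p$-adic valuation of the vector $v_j$.

**Proposition 6.** *For every $s\ge0$ there are $k,l\ge1$ with the following property, where $q=p^l$. For every finite field $\mathbb F$ there is a tuple $(z_t)_{0\le t<p^k}$ in $R_q$ such that no $\mathbb F$-marked manifold $X$ satisfies all three of these conditions:*

1. *$X$ satisfies (∗);*
2. *$X$ has a decomposition (1) in which no $\nu_j$ lies in the open interval $(s,\,s+k+l)$;*
3. *$I_q(X,L(s,k,t))\in A_q\,z_t$ for all $t$.*

*Proof.* We choose $k$ and $l$ at the end. Write $L_t=L(s,k,t)$, and suppose $X$ satisfies conditions 1 and 2. Call $N_j$, and all its lifts, **active** if $\nu_j\le s$, and **inactive** otherwise.

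*Inactive pieces.* We claim that $B_{L_t}$ takes values in $\mathbb F^\times$ on every inactive piece of $X_{L_t}$.

In case (N) the fibre is conjugate to its inverse, so $u_*$ kills it. Hence in cases (F) and (N) the map $u|_{N_j}$ factors through a graph up to homotopy, and $\deg$ vanishes on the lifts. In case (P) we have $v_j\in p^{s+k+l}\mathbb Z^2\subset qL_t$. The second homology of a lift is generated by tori containing the fibre, and their degrees are divisible by $q$. This proves the claim.

*Active pieces.* For an active $N_j$, write $v_j/p^{\nu_j}=(v',v'')$. This vector is nonzero mod $p$, so $v''\equiv\rho v'\pmod p$ for at most one residue $\rho$. Call $\rho$ **good** if this congruence fails for every active $N_j$. Since $p>r$, a good residue exists. Fix $\rho$, and consider only those $X$ for which it is good and those $t$ with $t\equiv\rho\pmod p$.

Let $X^s$ be the cover corresponding to $p^s\mathbb Z^2$, and let $U^s$ be the preimage of $U$. Then $U^s$, with its set of active boundary components, belongs to a finite list that depends only on $Z,p,s$. Choose trivializations of these boundary circle bundles once for each member of the list.

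An active piece $N\subset X^s$ is a principal circle bundle over a handlebody. Its fibre $h$ has image $p^s(v',v'')$ in $\mathbb Z^2$. The cover $X_{L_t}\to X^s$ is defined by
$$\varphi_t=p^{-s}(u_2-tu_1)\bmod p^k,$$
where $u_1,u_2$ are the coordinates of $u_*$. Since $\rho$ is good, $\varphi_t(h)=v''-tv'$ is a unit.

The linear forms on $(\mathbb Z/p^k)^2$ that take the value $1$ on $(v',v'')$ form an affine line. So on $N$ all the classes $\varphi_t/\varphi_t(h)$ have the form $\varphi+j\delta$ of Lemma 5, with $d=p^k$.

Apply Lemma 5 to every active piece of $X^s$, and absorb the manifolds $E$ into the preimage of $U$. We obtain
$$X_{L_t}=U_t\ \cup\ \bigsqcup N^\circ\ \cup\ (\text{inactive pieces}).$$
Here $b^+(U_t)\ge2$. The manifold $U_t$, with its parametrized boundary and the Euler characteristics of its fillings, belongs to a finite list that depends only on $Z,p,s,k$.

The pairs $(N^\circ,B_{L_t}|_{N^\circ})$ **do not depend on $t$**. Indeed, all the $L_t$ have the same index, so $B_{L_t}(\alpha)$ is given by one and the same function of the image of $\alpha$ in $H_2(X^s)$. By Lemma 5, that image is independent of $t$.

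*The count.* The number of pieces $N^\circ$, and the genera occurring in their boundaries, are bounded in terms of $Z,p,s$. By Lemma 4(1), there are at most $|R_q|^{C}$ possibilities for $U^s$ together with the types of all the $N^\circ$. The constant $C$ depends only on $Z,p,s$.

Fix these data. For each $t$ there are boundedly many choices of $U_t$. The number of choices for the types of the inactive pieces is at most a bounded power of $|\mathbb F|$. By Lemma 4(2), each choice confines $I_q(X,L_t)$ to an $A_q$-invariant set whose size is at most a bounded power of $|A_q|\le q|\mathbb F|$. These bounds depend on $k$, but not on $l$ or $\mathbb F$.

Hence the tuples $(I_q(X,L_t))_{t\equiv\rho}$, together with all their entrywise $A_q$-multiples, number at most
$$|\mathbb F|^{qC}\,(q|\mathbb F|)^{C'},\qquad C'=C'(Z,p,s,k).$$
First choose $k$ with $p^{k-1}\ge C+1$. Then choose $l$ so that $C'(1+\log_2q)<q$. The bound is now smaller than $|\mathbb F|^{q(C+1)}$, which is at most $|R_q|^{p^{k-1}}$. So some tuple $(z_t)_{t\equiv\rho}$ is missed.

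Choose such a tuple for every residue $\rho$, and combine them. Since every $X$ has a good residue, the result follows. ∎

## 5. The examples

### The manifold $X$

Let $\Sigma_4$ be the closed surface of genus four. Choose disjoint simple closed curves $b,b_0,b_1,b_2$ on it whose union has connected complement. Write $a,c$ for the circle factors of $S^1_a\times S^1_c\times\Sigma_4$. The tori
$$T_0=c\times b_0,\qquad T_1=a\times b_1,\qquad T_2=a\times b_2$$
are disjoint, Lagrangian, and independent in homology. A small perturbation of the symplectic form makes them symplectic [G1, Lemma 1.6]. The same applies to $\alpha\times\alpha\subset\Sigma_2\times\Sigma_2$, where $\alpha$ is a nonseparating curve.

Form the symplectic sum [G1] along $T_0$ with a fibre of the elliptic surface $E(n)$. Along each of $T_1,T_2$, form the symplectic sum with a copy of $(\Sigma_2\times\Sigma_2,\alpha\times\alpha)$. The result $X$ is symplectic and has Euler characteristic $12n+8$. It contains a collar $T^3\times I$ of $T^3=a\times b\times c$, and it has the following four properties.

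**(X1)** *There is a map $u:X\to T^2$ that restricts on $T^3\times I$ to the projection onto $a\times b$.*

Choose classes $a^*,b^*,b_1^*,b_2^*$ in the first cohomology of the product that are dual to $a,b,b_1,b_2$ and vanish on $c$ and $b_0$. They vanish on the meridians of the $T_i$. They extend by zero over the $E(n)$ summand. They extend over the other two summands because $H^1(\Sigma_2\times\Sigma_2)\to H^1(\alpha\times\alpha)$ is onto. Take $u=(a^*,b^*)$.

**(X2)** *$X$ satisfies (∗).*

For $i=1,2$, the classes $a^*,b_i^*$ give a map from the complement of the $i$-th summand to $T^2\times D^2$, extending the identification of the boundaries. This gives a degree one map $\rho_i:X\to\Sigma_2\times\Sigma_2$. Let $\sigma$ be a 2-form of integral one on $\Sigma_2$, supported away from $\alpha$. The two forms $\rho_i^*(\mathrm{pr}_1^*\sigma+\mathrm{pr}_2^*\sigma)$ have disjoint supports, and each has square $2$.

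**(X3)** *For every $t\in\mathbb Z$, the class $[(a+tb)\times c]\in H_2(X)$ has infinite order.*

It has intersection number $\pm1$ with a surface $\{\mathrm{pt}\}\times\Sigma_4$ chosen disjoint from the $T_i$.

**(X4)** *There is a compact simply connected codimension zero submanifold $V\subset X$ that meets $T^3\times I$ exactly in a solid torus $c\times D^2\subset T^3\times0$.*

The complement of a fibre in $E(n)$ is simply connected. Join it to $T^3\times0$ by the product of $c$ with a thickened arc in $S^1_a\times\Sigma_4$. The arc can be chosen to avoid the other summands.

### Blocks

The following modification is a relative of Fintushel–Stern link surgery [FS]. It uses the classical realization of Alexander polynomials by surgery, as in [Le].

Write $x=[c]$ and $y=[b]$ for the generators of $\pi_1(c\times b\times I)$. Let $f\in\mathbb Z[x^{\pm1},y^{\pm1}]$ satisfy $f(1,y)=1$, and write $f=1+(1-x)G$.

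Attach a 1-handle to the top of $(c\times b\times I)\times[0,1]$, and let $z$ be the new generator of the fundamental group. Choose a product $g$ of conjugates of $z^{\pm1}$ by monomials whose Fox derivative $\partial g/\partial z$, evaluated at $z=1$, is $xG$.

Start with a knot $J_0$ that cancels the 1-handle. Band it to two copies of $c$ lying near the end $c\times b\times0$, to obtain a knot $J$ representing
$$w=z\,x^{-1}\,g\,x\,g^{-1}.$$
Attach a 2-handle along $J$ with any framing. This gives a cobordism $W_f$, relative to the boundary, from $c\times b\times I$ to a 3-manifold $M_f$. At $z=1$ we have $\partial w/\partial z=f$. We record two facts.

**(M1)** Fill the end $c\times b\times0$ with a solid torus whose meridian is $c$. The two copies of $c$ then bound disjoint discs that miss $J_0$ and the interiors of the bands. So $J$ becomes isotopic to $J_0$, and the handles cancel. Hence killing $c$ at the incoming end reduces $\pi_1M_f$ to $\mathbb Z\langle b\rangle$, and it also kills $c$ at the outgoing end.

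**(M2)** The manifold $M_f$ is obtained from $c\times b\times I$ by surgery on a small 0-framed unknot and the null-homotopic knot $J$. In the contractible universal cover, their equivariant linking matrix is $\left(\begin{smallmatrix}0&f\\ \bar f&*\end{smallmatrix}\right)$, where $\bar f(x,y)=f(x^{-1},y^{-1})$. So $H_1(M_f)=\mathbb Z^2$, and the Alexander polynomial is
$$\Delta=f\bar f .$$
Let $M_{f,e}$ be the $e$-fold cyclic cover in the $b$ direction. It is obtained by surgery on the lifted link, whose linking matrix has determinant $\pm\prod_{\zeta^e=1}\Delta(1,\zeta)=\pm1$. So $H_1(M_{f,e})=\mathbb Z^2$ as well. Restricting scalars to $\mathbb Z[x^{\pm1},y^{\pm e}]$ shows that its Alexander polynomial $\Delta_e$ satisfies
$$\Delta_e(x,y^e)=\prod_{\zeta^e=1}\Delta(x,\zeta y).\tag{3}$$

For $t\in\mathbb Z$, put $h_t=a+tb$ and split $T^3=h_t\times(c\times b)$. The **block** $Q(t,f)$ is $h_t\times M_f$, regarded as a cobordism from $T^3$ to $T^3$. A **modification** $X'$ of $X$ is obtained by replacing $T^3\times I$ with a finite stack of blocks. Different blocks may use different values of $t$.

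The projection $\partial M_f\to c\times b$ extends over $M_f$. So there is a degree one map $M_f\to c\times b\times I$ that is the identity on the boundary. These maps give a degree one map $\kappa:X'\to X$. Thus $X'$ satisfies (∗), and any marking of $X$ pulls back to a marking of $X'$.

**Lemma 7.** *Every modification $X'$ is orientation-preservingly homeomorphic to $X$.*

*Proof.* Let $Q_0=V\cup(T^3\times I)$, and let $Q_1$ be the union of $V$ with the stack of blocks. Attaching $V$ kills $c$, so $\pi_1Q_0=\mathbb Z^2\langle a,b\rangle$. Applying (M1) to one block after another gives $\pi_1Q_1=\mathbb Z^2\langle a,b\rangle$.

The cobordisms $h_t\times W_f$ and $V\times[0,1]$ fit together into a cobordism $\Omega$ from $Q_0$ to $Q_1$, which is a product along the boundary. Once $x=1$, each relation $w=1$ reads $z=1$. So $\pi_1\Omega=\mathbb Z^2$, and both inclusions induce isomorphisms on $\pi_1$.

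Each block contributes to $C_*(\Omega,Q_0;\mathbb Z[\mathbb Z^2])$ a shifted mapping cone of multiplication by $f(1,y)=1$ on the twisted chain complex of the circle $h_t$. This cone is acyclic. By duality, $\Omega$ is an h-cobordism.

The Whitehead group of $\mathbb Z^2$ vanishes, and five-dimensional s-cobordisms with this fundamental group are topological products [FQ, Theorem 7.1A]. Hence $Q_0$ and $Q_1$ are homeomorphic relative to the boundary. Extend by the identity. ∎

**Lemma 8.** *Give $X$ a marking $(u,\lambda)$ with $u$ as in (X1). Put*
$$\xi_t=\lambda([h_t\times c])^2,\qquad\theta=\lambda([a\times b])^2 .$$
*Let $L\subset\mathbb Z^2$ have index $D$. Up to a factor in $A_q$, the invariant $I_q(X',L)$ is the product of $I_q(X,L)$ with one factor*
$$\Delta_e(\xi_t^{\,m},\ \theta^D\tau^2)\tag{4}$$
*for each block $Q(t,f)$. Here $m$ is the order of $(1,t)$ in $\mathbb Z^2/L$, and $e=D/m$.*

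*Proof.* We use two published results.

* **Taubes's product formula** [T3, Theorem 1.1]; see also [Ni, §3]. Cut a 4-manifold along disjoint 3-tori, separating or not, on each of which a real cohomology class $\varpi$ of degree two is nonzero. Then its Seiberg–Witten series is the product of the push-forwards of the relative series of the parts. A relative series is unchanged when $\varpi$ is deformed through classes that are nonzero on every boundary component.
* **The Meng–Taubes formula** [MT]. Let $M$ be a compact oriented 3-manifold with toroidal boundary and $H_1(M)=\mathbb Z^2$. Up to sign and a monomial, the series of $S^1\times M$ is the Alexander polynomial of $M$, with each $\gamma\in H_1(M)$ replaced by $2[S^1\times\gamma]$.

The preimage of $T^3$ in $X_L$ is a single 3-torus. Take $\varpi$ to be the pull-back of the area class of $\mathbb R^2/L$.

The preimage of $Q(t,f)$ is $\tilde h\times M_{f,e}$, where $\tilde h$ covers $h_t$ with degree $m$. This is a homology product. The allowed classes $\varpi$ on it form the connected set $\mathbb R^3\setminus0$, so its series is given by the Meng–Taubes formula.

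The manifolds $X_L$ and $X'_L$ have the same part outside the lifted collar. So the push-forward of $SW(X'_L)$ to $X_L$ is $SW(X_L)$ times the series of the lifted blocks.

Finally, the torus over the generator $x$ of $H_1(M_{f,e})$ has degree $0$ and projects to $m[h_t\times c]$. The torus over $y^e$ has degree $1$ and projects to $D[h_t\times b]=D[a\times b]$. Applying $B_L$ gives (4). ∎

## 6. Proof of Theorem 1

Fix a compact 4-manifold $Z$. We first find a modification of $X$ that is not glued from $Z$.

**Step 1: the scales.** Take $r$ and $p$ as in §4. Set $s_0=0$. For $i=0,\dots,r$, let $k_i,l_i$ be given by Proposition 6 for $s=s_i$, and put
$$q_i=p^{l_i},\qquad s_{i+1}=s_i+k_i+l_i .$$
Consider the finite set of lattices
$$L_{i,t}=L(s_i,k_i,t),\qquad 0\le i\le r,\quad 0\le t<p^{k_i}.$$
Let $D_{\max}$ be the largest of their indices. We will use the following fact.

> **(†)** For $0\le t<p^{k_i}$, the order of $(1,t)$ modulo $L_{i',t'}$ equals $p^{s_i}$ if and only if $(i',t')=(i,t)$.

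Indeed, this order is $p^{s_{i'}}$ times the order of $t-t'$ in $\mathbb Z/p^{k_{i'}}$, and the intervals $[s_{i'},s_{i'}+k_{i'}]$ are disjoint.

**Step 2: the field and the marking.** Let $p^N$ be a multiple of every $q_iD_{\max}$. By Dirichlet's theorem there are arbitrarily large prime fields $\mathbb F$ that contain all the $p^N$-th roots of unity. For such a field, evaluation at the $q_i$-th roots of unity identifies $R_{q_i}$ with $\mathbb F^{q_i}$.

We claim that for large $\mathbb F$ there is a character $\lambda$ of $H_2(X)/\text{torsion}$ such that

* (a) every $I_{q_i}(X,L_{i,t})$ is a unit;
* (b) each of the finitely many $\xi_t$ involved has order greater than $2D_{\max}$.

For (a), recall Taubes's theorems [T1, T2]. On a closed symplectic 4-manifold with $b^+\ge2$, the canonical spin$^c$ structure has invariant $\pm1$. Moreover, it is the unique structure that minimizes $c_1\cdot[\omega]$ among those with nonzero invariant.

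Apply this to $X_L$ with the pulled-back symplectic form. The pairing $c_1\cdot[\pi^*\omega]$ depends only on $\pi_*PD\,c_1$. So after substituting a root of unity for $\tau$, the invariant $I_q(X,L)$ is a Laurent polynomial in the coordinates of $\lambda$ in which the canonical term cannot cancel. It is therefore a nonzero polynomial.

By (X3), condition (b) also asks that finitely many nonzero Laurent polynomials do not vanish at $\lambda$. The number and the degrees of all these polynomials are bounded independently of $\mathbb F$. For large $\mathbb F$, their product is nonzero at some point with coordinates in $\mathbb F^\times$. This proves the claim.

Fix such an $\mathbb F$ and $\lambda$. For each $i$, let $(z_{i,t})_t$ be the tuple given by Proposition 6.

**Step 3: changing one invariant at a time.** Fix $(i,t)$ and an arbitrary element $\mu\in R_{q_i}$. We construct a block $Q(t,f)$ whose factor (4) equals $\mu$ for $L_{i,t}$ and equals $1$ for all the other lattices.

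Put $m=p^{s_i}$ and $e=p^{s_i+k_i}$. Let $m'$ range over the orders of $(1,t)$ modulo the other lattices. By (†) and (b), $\xi_t^m$ is different from $1$, from $\xi_t^{-m}$, and from all the $\xi_t^{\pm m'}$. Choose $P\in\mathbb F[x]$ that equals $1$ at $\xi_t^m$ and vanishes at all these other points.

For each $\eta\in\mathbb F$ with $\eta^{q_i}=1$, put
$$\Lambda_\eta=\{\theta^m\zeta:\ \zeta^e=\eta^2\}\subset\mathbb F^\times .$$
Each of these sets has $e$ elements, and they are disjoint because $p$ is odd. By interpolation, choose $H\in\mathbb F[y]$ with
$$\prod_{y\in\Lambda_\eta}\big(1+H(y)\big)=\mu(\eta)\qquad\text{for every }\eta .$$

Since $P(1)=0$ and $\mathbb F$ is a prime field, $1+P(x)H(y)$ lifts to an integral polynomial $f$ with $f(1,y)=1$. Over $\mathbb F$, the polynomial $\Delta=f\bar f$ satisfies
$$\Delta(\xi_t^{m},y)=1+H(y),\qquad\Delta(\xi_t^{m'},y)=1 .$$
By (3), the factor (4) is $\mu$ for $L_{i,t}$ and is $1$ for the other lattices.

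**Step 4: the contradiction.** For each $(i,t)$, apply Step 3 with
$$\mu=z_{i,t}\cdot I_{q_i}(X,L_{i,t})^{-1},$$
which is defined by (a). Stack all these blocks to obtain a modification $X'$. By Lemma 8,
$$I_{q_i}(X',L_{i,t})\in A_{q_i}\,z_{i,t}\qquad\text{for all }i,t.$$

Suppose $X'$ were glued from $Z$. It would then have a decomposition (1), with at most $r$ valuations $\nu_j$. One of the $r+1$ disjoint intervals $(s_i,s_{i+1})$ contains none of them. Since $X'$ satisfies (∗), this contradicts Proposition 6 for $s=s_i$. So $X'$ is not glued from $Z$. By Lemma 7, it is homeomorphic to $X$.

**Step 5: the sequence.** There are countably many diffeomorphism types $Z_1,Z_2,\dots$ of compact 4-manifolds. Choose a modification $X_i$ that is not glued from $Z_1\sqcup\dots\sqcup Z_i$. Then $X_i$ is not glued from $Z_j$ whenever $i\ge j$. This proves Theorem 1. ∎

## References

[CFHS] C. Curtis, M. Freedman, W.-C. Hsiang, R. Stong, *A decomposition theorem for h-cobordant smooth simply-connected compact 4-manifolds*, Invent. Math. 123 (1996).

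[CK] D. Carter, G. Keller, *Bounded elementary generation of $SL_n(\mathcal O)$*, Amer. J. Math. 105 (1983).

[FQ] M. Freedman, F. Quinn, *Topology of 4-Manifolds*, Princeton University Press, 1990.

[FS] R. Fintushel, R. Stern, *Knots, links, and 4-manifolds*, Invent. Math. 134 (1998).

[G1] R. Gompf, *A new construction of symplectic manifolds*, Ann. of Math. 142 (1995).

[G2] R. Gompf, *Infinite order corks*, Geom. Topol. 21 (2017).

[HM] S. Hong, D. McCullough, *Mapping class groups of 3-manifolds, then and now*, Contemp. Math. 597 (2013).

[J] K. Johannson, *Homotopy Equivalences of 3-Manifolds with Boundaries*, Lecture Notes in Math. 761, Springer, 1979.

[KM] P. Kronheimer, T. Mrowka, *Monopoles and Three-Manifolds*, Cambridge University Press, 2007.

[La] R. Ladu, *The Akbulut cork is not universal*, arXiv:2311.17028.

[Le] J. Levine, *A method for generating link polynomials*, Amer. J. Math. 89 (1967).

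[Ma] R. Matveyev, *A decomposition of smooth simply-connected h-cobordant 4-manifolds*, J. Differential Geom. 44 (1996).

[Mc] D. McCullough, *Mappings of reducible 3-manifolds*, Banach Center Publ. 18 (1986).

[MS] P. Melvin, H. Schwartz, *Higher order corks*, Invent. Math. 224 (2021).

[MT] G. Meng, C. Taubes, *SW = Milnor torsion*, Math. Res. Lett. 3 (1996).

[Ni] Y. Ni, *Fintushel–Stern knot surgery in torus bundles*, arXiv:1510.07715.

[Tan] M. Tange, *Non-existence theorems on infinite order corks*, arXiv:1609.04344.

[T1] C. Taubes, *The Seiberg–Witten invariants and symplectic forms*, Math. Res. Lett. 1 (1994).

[T2] C. Taubes, *More constraints on symplectic forms from Seiberg–Witten invariants*, Math. Res. Lett. 2 (1995).

[T3] C. Taubes, *The Seiberg–Witten invariants and 4-manifolds with essential tori*, Geom. Topol. 5 (2001).

[W] F. Waldhausen, *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. 87 (1968).

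[Y] K. Yasui, *Nonexistence of twists and surgeries generating exotic 4-manifolds*, Trans. Amer. Math. Soc. 372 (2019); arXiv:1610.04033.
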